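\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hyp}{\mathbf H^2}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Pp}{\mathcal P}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\T}{\mathrm T}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Mod}{\mathbf{Mod}_{\Sigma_g}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\bsl}{\backslash}

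\begin{document}

\title[Pairs of pants and maximal representations]{Signatures of pairs of pants and the mapping class group action on maximal representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_g$ be a closed oriented surface of genus $g\geq2$ and let $G$ be $\Sp(2n,\RR)$, $\SU(n,n)$, $\SO^*(4n)$ or $\Spin(2,n)$. We give a short proof of Wienhard's theorem that the mapping class group of $\Sigma_g$ acts properly on the space of maximal representations of $\pi_1(\Sigma_g)$ into $G$. The proof starts from the Toledo invariant itself and uses no limit curves, bounded cohomology or Anosov structures. By Meyer's signature formula, every pair of pants gives an inequality between two explicit quadratic forms, and these inequalities can be chained along a closed geodesic.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

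Fix a closed oriented surface $\Sigma_g$ of genus $g\geq 2$ and write $\G_g$ for its fundamental group. For a connected semisimple Lie group $G$ we denote by $\Rep(\G_g,G)$ the quotient of $\Hom(\G_g,G)$ by conjugation, with the quotient topology. The mapping class group $\Mod<\operatorname{Out}(\G_g)$ acts on this space by
\[
\psi\,[\rho]=[\rho\circ\psi^{-1}].
\]
If $G$ is of Hermitian type, the representations whose Toledo invariant has the largest possible modulus form an invariant union of components $\Rep_{max}(\G_g,G)$. For $G=\PSL(2,\RR)$ it consists of two copies of Teichm\"uller space, where the action is proper by a theorem of Fricke. The purpose of this note is a short proof of the following generalization.

\begin{thm}[Wienhard \cite{W}]\label{thm:main}
Suppose that $G$ is one of the groups $\Sp(2n,\RR)$, $\SU(n,n)$, $\SO^*(4n)$, $\Spin(2,n)$. Then $\Mod$ acts properly on $\Rep_{max}(\G_g,G)$: for every compact subset $C$, only finitely many $\psi\in\Mod$ satisfy $\psi C\cap C\neq\emptyset$.
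\end{thm}

The main case is that of the symplectic group. To a symplectic matrix $A$ without eigenvalue $1$ we attach the quadratic form
\[
q_A(v)=\langle(1-A)^{-1}v,v\rangle .
\]
Maximality forces $q_{\rho(b)}-q_{\rho(a)}$ to be definite whenever $a^{-1}$ and $b$ are two boundary curves of a pair of pants. The axis of an element $\g$ of length $\ell$ passes through a chain of $\lfloor\ell\rfloor$ pairs of pants, which can be drawn from a fixed finite list. Each link of the chain increases the form by a definite factor, so $\rho(\g)$ has an eigenvalue which is exponentially large in $\ell$. This implies properness.

Apart from textbook facts on surfaces and on the Toledo invariant, we quote two classical results: Meyer's signature formula (Theorem~\ref{thm:meyer}), which holds for arbitrary symplectic representations, and Scott's theorem on subgroups of surface groups (Theorem~\ref{thm:scott}).

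The proof in \cite{W} rests on the continuous limit curve and the quasi-isometry estimate of \cite{BILW}, both of which depend on the bounded cohomology methods of \cite{BIW}. The same limit curves underlie the proofs by cross ratios of Labourie \cite{L} and of Hartnick and Strubel \cite{HS}, and the approach through Anosov representations \cite{GW}. The paper \cite{HS} also covers the remaining groups of Hermitian type, which we do not consider. We keep from \cite{W,L} the deduction of properness from a length estimate, and from \cite{W} the idea of passing to a symplectic group. What we replace is the proof of the estimate, together with the theory on which it was built.

Several of the ideas used below have a history. Turaev \cite{T} and Kim, Pansu and Wan \cite{KPW} derive the Milnor--Wood inequality from signatures; we exploit the case of equality. That maximality passes to subsurfaces is shown in \cite{BIW}, and maximal representations of pairs of pants are studied in \cite{St}. Calegari \cite{C} uses Scott's theorem in a similar way to transfer extremality to immersed surfaces. Increasing quadratic forms are a standard test for hyperbolicity, see Lewowicz \cite{Le} and Wojtkowski \cite{Wo}. For maximal representations, nested quadrics are constructed from the limit curve by Davalo \cite{D}, and Bronstein, Davalo and Li \cite{BDL} obtain nested cones from cyclic Higgs bundles, in particular for $\SO(2,n)$. We are not aware of an earlier use of Meyer's form for this purpose.

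\section{Maximal Representations and Spectral Radii}

\subsection{Maximal Representations}\label{sec:max}
Let $G$ be of Hermitian type, with symmetric space $\Xx$ and invariant K\"ahler form $\omega_\Xx$. For a closed oriented surface $S$ of genus at least two and a homomorphism $\rho:\pi_1(S)\to G$, choose a smooth equivariant map $f:\widetilde S\to\Xx$. The \emph{Toledo invariant}
\[
\T(\rho)=\frac1{2\pi}\int_S f^*\omega_\Xx
\]
depends only on $\rho$, and is locally constant in $\rho$. The Milnor--Wood inequality bounds $|\T(\rho)|$ by a multiple of $|\chi(S)|$, with a sharp constant depending only on $\Xx$, and $\rho$ is \emph{maximal} if equality holds (see \cite{BILW}). We allow both signs of $\T$, and write $\Hom_{max}$ for the set of maximal homomorphisms.

Let $(V,\langle\cdot,\cdot\rangle)$ be a real symplectic vector space and $G=\Sp(V)$. The flat bundle of $\rho$ has a compatible complex structure, unique up to homotopy, and hence a Chern number $c_1(\rho)$. The Toledo invariant is a fixed nonzero multiple of $c_1(\rho)$, and maximality means
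\begin{equation}\label{eq:max}
4\,|c_1(\rho)|=\dim V\cdot|\chi(S)|,
\end{equation}
see \cite{T,KPW}. For example, a lift to $\SL(2,\RR)$ of a Fuchsian representation is maximal, and so is a direct sum of copies of it.

\subsection{Spectral Radii}
From now on we fix a hyperbolic metric on $\Sigma_g$. Thus $\G_g$ is a cocompact subgroup of $\PSL(2,\RR)$, and $\Sigma_g$ is the quotient of the upper half plane $\Hyp$. We write $\ell(\g)$ for the translation length of $\g\in\G_g$ and $r(A)$ for the spectral radius of a linear map $A$.

\begin{prop}\label{prop:criterion}
Let $\tau:G\to\GL(V)$ be a linear representation. Suppose that for every compact set $K\subset\Hom_{max}(\G_g,G)$ there is $c>0$ such that
\[
\log r(\tau\rho(\g))\geq c\,\ell(\g)\qquad\text{for all }\rho\in K,\ \g\in\G_g.
\]
Then the action of $\Mod$ on $\Rep_{max}(\G_g,G)$ is proper.
\end{prop}

\begin{proof}
Let $C\subset\Rep_{max}(\G_g,G)$ be compact. Since $\Hom_{max}(\G_g,G)$ is locally compact and the quotient map is open, $C$ lies in the image of a compact set $K$. Choose $\g_1,\g_2\in\G_g$ representing two simple closed curves which fill $\Sigma_g$, and let $R$ be an upper bound for $\log r(\tau\rho(\g_i))$, where $\rho\in K$ and $i=1,2$.

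If $\psi C$ meets $C$, there are $\rho,\rho'\in K$ such that $\rho\circ\psi^{-1}$ is conjugate to $\rho'$. Hence
\[
c\,\ell(\psi^{-1}\g_i)\leq\log r(\tau\rho(\psi^{-1}\g_i))=\log r(\tau\rho'(\g_i))\leq R .
\]
There are finitely many closed geodesics of length at most $R/c$, so the pair of curves $(\psi^{-1}\g_1,\psi^{-1}\g_2)$ takes finitely many values. The stabilizer of a filling pair in $\Mod$ is finite by the Alexander method \cite[\S2.3, \S12.3]{FM}. So there are finitely many such $\psi$.
\end{proof}

\section{Maximal Representations into the Symplectic Group}

This section is devoted to the following estimate.

\begin{prop}\label{prop:symp}
For every compact set $K\subset\Hom_{max}(\G_g,\Sp(V))$ there is $c>0$ such that
\[
\log r(\rho(\g))\geq c\,\ell(\g)\qquad\text{for all }\rho\in K,\ \g\in\G_g.
\]
\end{prop}

We first explain why it suffices for all the groups of Theorem~\ref{thm:main}. As in \cite{W}, these are understood to be connected. The embeddings in the next lemma go back to Satake \cite[Ch.~IV]{Sa}; we check directly the one property we need.

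\begin{lemma}\label{lem:other}
Each group $G$ of Theorem~\ref{thm:main} has a homomorphism $\tau:G\to\Sp(V)$ such that $\tau\circ\rho$ is maximal whenever $\rho:\G_g\to G$ is maximal.
\end{lemma}

\begin{proof}
For $\Sp(2n,\RR)$ take the identity, and for $\Spin(2,2)\cong\SL(2,\RR)^2$ the projection to a factor. In the other cases $\Xx$ is irreducible, so every invariant two-form on $\Xx$ is a multiple of $\omega_\Xx$. Any $\tau$ induces an equivariant map of symmetric spaces, and therefore $\T(\tau\circ\rho)=t\,\T(\rho)$ with $t$ independent of $\rho$. It is thus enough to find $\tau$ and a single $\rho_0$ for which $\tau\circ\rho_0$ is maximal, since then $|\T(\tau\circ\rho)|\geq|\T(\tau\circ\rho_0)|$ for every maximal $\rho$.

We embed $G$ in $\Sp(\RR^2\otimes U)$ so that it contains $\SL(2,\RR)\otimes1$, where $U$ is a Euclidean space and the symplectic form is $\det\otimes(\cdot,\cdot)$. A Fuchsian representation into $\SL(2,\RR)\otimes 1$ then serves as $\rho_0$.

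For $\SU(n,n)$ and $\SO^*(4n)$ let $U=\CC^n$ and $U=\HH^n$ respectively. The product of $\det$ with the standard Hermitian form is a skew-Hermitian form on $\RR^2\otimes_\RR U$, whose real part is the symplectic form. Its isometry group is $\mathrm U(n,n)$, respectively $\SO^*(4n)$, and $\SL(2,\RR)\otimes1$ lies in $G$.

For $\Spin(2,n)$ let $V$ be the real Clifford algebra on anticommuting generators $e_1,e_2,f_1,\dots,f_n$ with $e_i^2=-1$, $f_j^2=1$, acting on itself from the left. Declare the monomials orthonormal, so that the $e_i$ are skew and the $f_j$ are symmetric. Put $J=e_1e_2$ and $\langle x,y\rangle=(Jx,y)$. The Lie algebra of $G$ is spanned by $J$ and the $f_if_j$ with $i\neq j$, which are skew and commute with $J$, and by the $e_if_j$, which are symmetric and anticommute with $J$. Hence $G<\Sp(V)$. If $U$ is the fixed space of the involution $H=e_1f_1$, then $V=U\oplus JU=\RR^2\otimes U$, and $H,J$ generate $\mathfrak{sl}(2,\RR)\otimes1$.
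\end{proof}

Composition with $\tau$ maps compact sets of maximal representations to compact sets of maximal representations. So Proposition~\ref{prop:symp} supplies the hypothesis of Proposition~\ref{prop:criterion}, and Theorem~\ref{thm:main} follows.

\subsection{The Signature Cocycle}
For $A,B\in\Sp(V)$ consider the space
\[
W_{A,B}=\{(x,y)\in V\oplus V\mid (A^{-1}-1)x=(1-B)y\}.
\]
\emph{Meyer's form} on $W_{A,B}$ is the symmetric bilinear form
\[
\big((x,y),(x',y')\big)\mapsto\langle x+y,(1-B)y'\rangle .
\]
We denote its signature by $\mu(A,B)$. Generators $a,b$ of the fundamental group of an oriented pair of pants are called \emph{standard} if $a$, $b$ and $(ab)^{-1}$ represent the three boundary curves with the boundary orientation.

\begin{thm}[Meyer \cite{M1,M2}]\label{thm:meyer}
Let a closed oriented surface $S$ be cut into pairs of pants $P_1,\dots,P_{|\chi(S)|}$, with standard generators $a_i,b_i$. For every homomorphism $\rho:\pi_1(S)\to\Sp(V)$,
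\[
\sum_{i=1}^{|\chi(S)|}\mu(\rho(a_i),\rho(b_i))=4\,c_1(\rho).
\]
\end{thm}

Here the sign convention for $c_1$ is chosen once and for all to make the formula hold. Up to a universal sign, the summands are the signatures of the flat bundle over the $P_i$. They add up to its signature over $S$, which is $\pm4c_1(\rho)$. Further accounts with real coefficients are in \cite{T,A,BCRR}.

If $A\in\Sp(V)$ and $1-A$ is invertible, we set $q_A(v)=\langle(1-A)^{-1}v,v\rangle$. The identity
\begin{equation}\label{eq:cayley}
(A^{-1}-1)^{-1}=(1-A)^{-1}-1
\end{equation}
and the invariance of $\langle\cdot,\cdot\rangle$ give
\begin{equation}\label{eq:rules}
q_{A^{-1}}=-q_A,\qquad q_{CAC^{-1}}=q_A\circ C^{-1}\quad\text{for }C\in\Sp(V).
\end{equation}

\begin{lemma}\label{lem:rank}
We have $|\mu(A,B)|\leq\dim V$. If equality holds, then $1-A$ and $1-B$ are invertible, and $q_A+q_B$ is definite, with the sign of $\mu(A,B)$.
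\end{lemma}

\begin{proof}
Define $\pi:W_{A,B}\to V$ by $\pi(x,y)=(A^{-1}-1)x=(1-B)y$. The kernel of $\pi$ lies in the radical of Meyer's form, so $|\mu(A,B)|\leq\operatorname{rank}\pi\leq\dim V$. In case of equality $\pi$ is onto. Then $A^{-1}-1$ and $1-B$ are invertible, $\pi$ is an isomorphism, and the form is definite. By \eqref{eq:cayley}, its value at $\pi^{-1}(v)$ is
\[
\big\langle(A^{-1}-1)^{-1}v+(1-B)^{-1}v,\;v\big\rangle=q_A(v)+q_B(v).\qedhere
\]
\end{proof}

\subsection{Pairs of Pants and Monotonicity}

\begin{defi}
Let $a,b\in\G_g$ generate the subgroup $\Lambda$. We write $a\prec b$ if the convex core of $\Lambda\bsl\Hyp$ is a pair of pants with standard generators $a^{-1},b$.
\end{defi}

This relation is invariant under simultaneous conjugation. The pair of pants is in general only immersed in $\Sigma_g$, but it embeds in a finite cover:

\begin{thm}[Scott \cite{Sc}]\label{thm:scott}
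Let $\Lambda<\G_g$ be finitely generated and let $P\subset\Lambda\bsl\Hyp$ be compact. Then $\Lambda$ is contained in a subgroup $\G'<\G_g$ of finite index such that $P$ projects injectively to $\G'\bsl\Hyp$.
\end{thm}

For a maximal representation $\rho:\G_g\to\Sp(V)$ let $\varepsilon(\rho)=\pm1$ be the sign of $c_1(\rho)$, and put $q^\rho_a=\varepsilon(\rho)\,q_{\rho(a)}$ whenever this is defined. For quadratic forms, $q<q'$ means that $q'-q$ is positive definite.

\begin{lemma}\label{lem:monotone}
If $\rho$ is maximal and $a\prec b$, then $q^\rho_a$ and $q^\rho_b$ are defined, and
\[
q^\rho_a<q^\rho_b .
\]
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:scott} the pair of pants $P$ of $a,b$ embeds, with geodesic boundary, in a finite cover $S$ of $\Sigma_g$. Cut the rest of $S$ into pairs of pants and apply Theorem~\ref{thm:meyer} to the restriction of $\rho$ to $\pi_1(S)$. Both $c_1$ and $\chi$ are multiplied by the degree of the cover, so by \eqref{eq:max} the $|\chi(S)|$ summands add up to $\varepsilon(\rho)\dim V\cdot|\chi(S)|$. Each has modulus at most $\dim V$, hence each equals $\varepsilon(\rho)\dim V$. Lemma~\ref{lem:rank}, applied to the summand of $P$, shows that $q^\rho_{a^{-1}}+q^\rho_b=q^\rho_b-q^\rho_a$ is defined and positive definite.
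\end{proof}

\subsection{Chains along a Geodesic}
The next lemma concerns only the hyperbolic surface $\Sigma_g$.

\begin{lemma}\label{lem:chain}
There is a finite set $\Pp$ of pairs $(a,b)$ with $a\prec b$ which has the following property. If $\g\in\G_g$ and $N=\lfloor\ell(\g)\rfloor\geq1$, then there is a chain
\[
a_0\prec a_1\prec\dots\prec a_N=\g a_0\g^{-1}
\]
in which every pair $(a_k,a_{k+1})$ is conjugate in $\G_g$ to a member of $\Pp$.
\end{lemma}

\begin{proof}
Let $\sigma_t\in\PSL(2,\RR)$ be the map $z\mapsto e^tz$, and consider the intervals $I^+=(1,2)$ and $I^-=(-2,-1)$ in $\partial\Hyp$. Say that $a\in\G_g$ \emph{crosses} $u\in\PSL(2,\RR)$ if
\[
a(\partial\Hyp\smallsetminus uI^+)\subset uI^-.
\]
In that case $hah^{-1}$ crosses $hu$ for all $h\in\G_g$.

(1) \emph{If $a$ crosses $u$ and $b$ crosses $u\sigma_t$ with $t\geq1$, then $a\prec b$.}
We may change coordinates so that $u=1$. The intervals $\sigma_tI^-$, $I^-$, $I^+$, $\sigma_tI^+$ have disjoint closures and lie in this order on the real line. The element $a$ maps the exterior of the half disc over $I^+$ onto a half disc over a subinterval of $I^-$, and $b$ does the same for $\sigma_tI^\pm$. So $a,b$ generate a Schottky group, with the common exterior of these four half discs as fundamental domain. This domain has four arcs at infinity. The arc through $0$ is closed up by $a$, the arc through $\infty$ by $b$, and the other two form one circle, corresponding to $a^{-1}b$. Hence the convex core is a pair of pants with these boundary curves. Both axes run from right to left, with that of $b$ above that of $a$. The core lies between them, so it is on the left of $a^{-1}$ and of $b$. Thus $a^{-1},b$ are standard generators.

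(2) \emph{The set $\Pp$.}
Every $u$ is crossed by some element of $\G_g$. Indeed, pairs of fixed points of elements of $\G_g$ are dense in $\partial\Hyp\times\partial\Hyp$, and we can take a high power of an element with repelling point in $uI^+$ and attracting point in $uI^-$. Let $F\subset\PSL(2,\RR)$ be a compact set with $\G_gF=\PSL(2,\RR)$. Crossing is an open condition on $u$, so there is a finite set $D\subset\G_g$ such that every point of $F$ is crossed by an element of $D$. The set
\[
E=\G_g\cap F\,\{\sigma_t\mid 1\leq t\leq2\}\,F^{-1}
\]
is finite as well. Let $\Pp$ consist of the pairs $(d,hd'h^{-1})$ with $d,d'\in D$, $h\in E$ and $d\prec hd'h^{-1}$.

(3) \emph{The chain.}
Write $\g=u\sigma_{\ell(\g)}u^{-1}$ and $t=\ell(\g)/N\in[1,2]$. For $0\leq k\leq N$ write $u\sigma_{kt}=h_kf_k$ with $h_k\in\G_g$ and $f_k\in F$, and choose $d_k\in D$ crossing $f_k$. Since $u\sigma_{Nt}=\g u$, we can take $h_N=\g h_0$, $f_N=f_0$ and $d_N=d_0$. Then $a_k=h_kd_kh_k^{-1}$ crosses $u\sigma_{kt}$, and $a_N=\g a_0\g^{-1}$. By (1) we have $a_k\prec a_{k+1}$. Finally $h=h_k^{-1}h_{k+1}=f_k\sigma_tf_{k+1}^{-1}$ lies in $E$, and $(a_k,a_{k+1})$ is conjugate to $(d_k,hd_{k+1}h^{-1})\in\Pp$.
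\end{proof}

\subsection{Growth of Eigenvalues}

\begin{proof}[Proof of Proposition~\ref{prop:symp}]
For $(a,b)\in\Pp$ the forms $q^\rho_a<q^\rho_b$ of Lemma~\ref{lem:monotone} depend continuously on $\rho\in K$. As $K$ is compact and $\Pp$ is finite, there is $\kappa>1$ such that
\begin{equation}\label{eq:gap}
\kappa\,q^\rho_a<q^\rho_b\qquad\text{for all }\rho\in K,\ (a,b)\in\Pp .
\end{equation}
By \eqref{eq:rules} the same holds for all conjugates of these pairs. We claim that $c=\frac14\log\kappa$ works.

Let $\rho\in K$ and $\g\neq1$. Both sides of the desired inequality are homogeneous under taking positive powers of $\g$, so we may assume that $N=\lfloor\ell(\g)\rfloor\geq1$. Take a chain as in Lemma~\ref{lem:chain}, and put $q=q^\rho_{a_0}$ and $A=\rho(\g)^{-1}$. Then $q^\rho_{a_N}=q\circ A$ by \eqref{eq:rules}. Applying Lemma~\ref{lem:monotone} and \eqref{eq:gap} to the $N$ links of the chain gives
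\[
q<q\circ A\qquad\text{and}\qquad\kappa^Nq<q\circ A .
\]
These inequalities persist for the Hermitian extension $q(x+iy)=q(x)+q(y)$ to $V\otimes\CC$. Since $A$ is symplectic, it has an eigenvector $v\in V\otimes\CC$ with eigenvalue $\lambda$ of modulus $r(A)=r(\rho(\g))\geq1$. Evaluating at $v$, we get
\[
q(v)<|\lambda|^2q(v)\qquad\text{and}\qquad\kappa^Nq(v)<|\lambda|^2q(v).
\]
The first inequality forces $q(v)>0$, and the second then gives $|\lambda|^2>\kappa^N$. Therefore
\[
\log r(\rho(\g))>\tfrac N2\log\kappa\geq\tfrac14\,\ell(\g)\log\kappa .\qedhere
\]
\end{proof}

\begin{rem}
The last step applies to every eigenvalue of modulus at least one. So for $\g\neq1$ all eigenvalues $\lambda$ of $\rho(\g)$ satisfy $\big|\log|\lambda|\big|\geq c\,\ell(\g)$. The constant $c$ has to depend on $K$, as one sees for $\SL(2,\RR)$ by pinching a curve.
\end{rem}

\end{document}
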